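\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nn}[1]{\|#1\|_n}
\newcommand{\nU}[1]{\|#1\|_{\mathsf U}}
\newcommand{\nV}[1]{\|#1\|_{\mathsf V}}
\newcommand{\nP}[1]{\|#1\|_{\mathsf P}}
\newcommand{\nD}[1]{\|#1\|_{\mathsf D}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\tr}{\operatorname{tr}}

\title{Efficient and Stable Blind Deconvolution\\ from Exactly as Many Samples as Unknowns}
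\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blind deconvolution of a signal and a filter from subspaces of dimensions $m_1$ and $m_2$ has $m_1+m_2-1$ degrees of freedom. Li, Lee and Bresler showed that two samples more than this determine the pair for generic bases. Their proof gives no efficient algorithm, and the known polynomial-time guarantees for random bases need at least a large constant multiple of this number. We show that no oversampling is needed when one dimension is smaller than the other by a polylogarithmic factor. For complex Gaussian bases and exactly $n=m_1+m_2-1$ samples, a regularized Gauss--Newton iteration recovers any fixed pair with probability tending to one. It reaches accuracy $\varepsilon$ after $\log_2(n/\varepsilon)$ linear least squares problems. With one sample fewer, no decoder succeeds. At $n=m_1+m_2-1$ the equations have $\binom{n-1}{m_2-1}$ solutions, and the algorithm selects the true one. The recovery is also stable: noise of relative size $\nu$, independent of the bases, causes an error of order $\min\{\sqrt\nu,\sqrt n\,\nu\}$, up to logarithmic factors. For a filter with $s_2$ coefficients that are nonzero and not too small, in a large dictionary, $m_1+s_2-1$ samples suffice.
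\end{abstract}

\section{Introduction}

Blind deconvolution (BD) asks for a signal and a filter, given only their convolution. The problem is underdetermined unless both are restricted, and the standard restriction places them in known subspaces of dimensions $m_1$ and $m_2$ \cite{ARR}. A scale factor can be moved freely from one to the other, which leaves $m_1+m_2-1$ unknowns. The basic question is how many samples $n$ it takes to find them.

If computation is free, the answer is known. Li, Lee and Bresler \cite{LLB} proved that $n>m_1+m_2$ samples determine a given pair for almost all bases, and that the recovery is stable for random bases. Kech and Krahmer \cite{KK} sharpened these results, and showed that $2(m_1+m_2)-4$ is the exact threshold for determining all pairs at once. In both papers the decoder is a search over all rank-one matrices.

Guarantees for efficient algorithms need many more samples. When one basis is random and the other is incoherent, convex and nonconvex methods succeed with $m_1+m_2$ samples times coherence and logarithmic factors \cite{ARR,LLSW,MWCC,CFWY}. When both bases are Gaussian, $C(m_1+m_2)$ samples suffice for a large constant $C$ \cite{CZ,CDDD}; see \cite{McRae} for recent work on the optimization landscape of rank-one measurements. In experiments, message passing \cite{PS} and minimum-norm Gauss--Newton methods \cite{ZN} solve related bilinear problems close to the counting bound. The only comparable theorem that we know concerns real phase retrieval in dimension $d$, which lattice reduction solves from $d+1$ samples when the noise is exponentially small \cite{AHSS,SZB}. That method enumerates unknown signs implicitly, and BD has no such discrete unknowns.

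This paper shows that an efficient algorithm can reach the counting bound exactly. Suppose that the bases are complex Gaussian and that $m_2\le m_1/\mathrm{polylog}(m_1)$, as for a filter with fewer parameters than the signal. Then $n=m_1+m_2-1$ samples suffice for stable recovery in polynomial time. This number cannot be lowered by any decoder. It is two less than the sufficient condition of \cite{LLB}, and the pair is in fact \emph{not} identifiable from so few samples: the equations have $\binom{n-1}{m_2-1}$ solutions. The true pair can still be found because it was fixed before the bases were drawn. The case of comparable $m_1$ and $m_2$ remains open.

Without oversampling, the linearization of the problem is a square random matrix, and the usual analysis through a well-conditioned neighborhood of the solution is not available. We use the poor conditioning instead. A square Gaussian matrix has about $\sigma n$ singular values below $\sigma$, and a fixed signal has only about a fraction $\sigma$ of its energy in those directions. A ridge penalty at level $\sigma$ therefore leaves an error of size $\sqrt\sigma$. The linearization error is quadratic, so it has size $\sigma$, which is just the amount of \emph{random} noise that the same penalty tolerates. This balance holds at every scale, and a power of $m_2/n$ tips it in our favor. One can thus halve $\sigma$ repeatedly, down to $1/n$ and beyond. The main difficulty is to prove that the quadratic term acts like random noise, although it depends on the same matrix and no samples can be set aside. We do this with a uniform trilinear estimate, in norms weighted by the square roots of the singular values.

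Several ingredients come from elsewhere. The iteration is an instance of Bakushinskii's iteratively regularized Gauss--Newton method \cite{Bak}, and is close to the minimum-norm scheme of Zilber and Nadler \cite{ZN}. We bound the entries of the iterates by the leave-one-out method, which Ma, Wang, Chi and Chen \cite{MWCC} brought to BD. The perturbation of the spectral estimate is the Gaussian mechanism of differential privacy \cite{DR}. The random matrix tools are credited where they are used.

Section \ref{sec:prob} describes the problem and the algorithm, and Section \ref{sec:main} states the results. Section \ref{sec:lin} develops the estimates for the linearized problem. Section \ref{sec:proof} proves the main results, and Section \ref{sec:concl} lists what is left open.

\section{Problem Statement}\label{sec:prob}

\subsection{Notations}
Coefficient vectors carry the Euclidean inner product $\ip ab=a^*b$ and norm $\|\cdot\|$. Spectra live in $\cR=\C^n$, with the normalized inner product and norm
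\[
\ip f{f'}_n=\frac1n f^*f',\qquad \nn f=\ip ff_n^{1/2}.
\]
Operator norms, orthogonal projections $P$ and adjoints (written $\dagger$) refer to these inner products. Products, quotients and functions of spectra are taken entrywise. For example, $hA\xi$ is the entrywise product of $h$ and $A\xi$. The $j$th entry of $f$ is $f_j$, and $f_I$ is $f$ with the entries outside $I$ set to zero. A standard Gaussian vector or matrix has i.i.d.\ $\mathcal{CN}(0,1)$ entries.

The letter $C$ denotes absolute constants, and $a\lesssim b$ means $a\le(\log n)^Cb$. An event holds \emph{with high probability} (w.h.p.) if it fails with probability at most $n^C\exp(-(\log n)^2/C)$. Polynomially many such events hold together w.h.p.

\subsection{Blind Deconvolution}
Let $D\in\C^{n\times m_1}$ and $E\in\C^{n\times m_2}$ be independent standard Gaussian matrices. We observe the noisy circular convolution
\[
z=(Dx_0)\circledast(Ey_0)+e,
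\]
where $x_0\ne0$, $y_0\neq0$ and $e$ are fixed. Random noise that is independent of $D$ and $E$ is covered by conditioning. Recovering the pair up to scaling means recovering $x_0y_0^T$.

Let $F$ be the unitary DFT matrix, and put $A=FD$, $B=FE$, $\tilde z=Fz/\sqrt n$ and $\tilde e=Fe/\sqrt n$. Then $A$ and $B$ are again independent standard Gaussian matrices, and
\begin{equation}\label{eq:model}
\tilde z=(Ax_0)(By_0)+\tilde e .
\end{equation}
The $j$th row of $B$ is written $b_j^*$. Unless stated otherwise,
\[
n=m_1+m_2-1\ge3,\qquad \gamma=m_2/n .
\]
If more samples are available, the surplus equations in \eqref{eq:model} can be discarded. The roles of signal and filter can be exchanged.

\subsection{Recovery Algorithm}
Put $\sigma_k=2^{1-k}\gamma^{1/4}$ for $k\ge1$.
\begin{enumerate}
\item Let $y^{\rm sp}$ be a unit leading eigenvector of $S=\frac1n\sum_j|\tilde z_j|^2b_jb_j^*$. Draw a standard Gaussian vector $\Gamma\in\C^{m_2}$, and set
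\[
\hat y=y^{\rm sp}+\frac{\Gamma}{\sqrt n},\qquad v=\frac{B\hat y}{\|\hat y\|^2},\qquad u=\frac{\tilde z\,\bar v}{|v|^2+\sqrt\gamma}.
\]
\item For $k=1,2,\dots$, let $(x_k,y_k)$ solve
\begin{equation}\label{eq:step}
\min_{x,y}\ \sigma_k^2\|x\|^2+\nn{vAx+uBy-uv-\tilde z}^2\qquad\text{s.t. }\ip{\hat y}{y}=1,
\end{equation}
and then replace $u$ by $Ax_k$ and $v$ by $By_k$.
\end{enumerate}
Problem \eqref{eq:step} is a linear least squares problem in $n$ free variables, so it takes $O(n^3)$ arithmetic operations. If it has several minimizers, take the one of least norm. The algorithm does not need to know $\|x_0\|$ or $\|y_0\|$.

\section{Main Results}\label{sec:main}

\subsection{Exact Recovery Results}

\begin{theorem}[Recovery at the counting bound]\label{thm:exact}
There is an absolute constant $C_0$ with the following property. Let $n=m_1+m_2-1$, $\gamma\le(\log n)^{-C_0}$ and $e=0$. For every fixed pair $(x_0,y_0)$, with probability at least $1-3\gamma^{1/100}$,
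\[
\|x_ky_k^T-x_0y_0^T\|_{\rm F}\le n\,2^{-k}\,\|x_0y_0^T\|_{\rm F}\qquad\text{for all }k\ge1 .
\]
\end{theorem}

The success probability tends to one as $n\to\infty$. We have not optimized $C_0$ or the exponent $1/100$. The theorem extends to independent rows of $A$ and $B$ with any unitarily invariant distribution that has no atom at zero, including the uniform distribution on a ball used in \cite{LLB}. To see this, rescale each row to have the length of an independent standard Gaussian vector, and rescale $\tilde z_j$ to match.

The following dimension count is standard. It shows that the sample complexity is exactly optimal, and that fitting the data is far from enough.

\begin{proposition}\label{prop:count}
Let $e=0$.
\begin{enumerate}
\item If $n\le m_1+m_2-2$ and $x_0,y_0$ are independent standard Gaussian vectors, then every measurable decoder returns $x_0y_0^T$ with probability zero.
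\item If $n=m_1+m_2-1$, then for every fixed pair, with probability one, exactly $\binom{n-1}{m_2-1}$ matrices $xy^T$ satisfy $(Ax)(By)=\tilde z$.
\end{enumerate}
\end{proposition}

The counting bound is also reached for the mixed subspace and sparsity constraints of \cite{LLB}, provided that the nonzero coefficients are not too small. The unknown support costs no samples.

\begin{corollary}[Mixed constraints]\label{cor:mixed}
There is an absolute constant $C_2$ with the following property. Let $y_0\in\C^{m_2}$ have exactly $s_2$ nonzero entries, each of squared modulus at least $(\log n)^{C_2}n^{-1/2}\|y_0\|^2$. Let $n=m_1+s_2-1\ge3$, $m_2\le n^{10}$ and $e=0$. Keep the $s_2$ columns of $B$ with the largest diagonal entries of $S$, and run the algorithm on them. Then the error bound of Theorem \ref{thm:exact} holds with probability at least $1-4(s_2/n)^{1/100}$.
\end{corollary}

\subsection{Stability Results}

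\begin{theorem}[Stability]\label{thm:stable}
Let $n=m_1+m_2-1$, $\gamma\le(\log n)^{-C_0}$ and $\|\tilde e\|_\infty\le\nu\|x_0\|\|y_0\|$. For every $\tau\in[\gamma^{1/100},1]$, with probability at least $1-3\tau$, all iterates with $\sigma_k\ge\nu$ satisfy
\[
\|x_ky_k^T-x_0y_0^T\|_{\rm F}\le\frac{(\log n)^C}{\tau^5}\,\min\{\sqrt{\sigma_k},\sqrt n\,\sigma_k\}\,\|x_0y_0^T\|_{\rm F}.
\]
\end{theorem}

If $0<\nu\le\gamma^{1/4}$, stop at the last $k$ with $\sigma_k\ge\nu$. For fixed $\tau$ the relative error is then $\lesssim\min\{\sqrt\nu,\sqrt n\,\nu\}$. So the algorithm tolerates noise of inverse polylogarithmic size, and its error is linear in $\nu$ for small noise. For comparison, the single point stability bound of \cite{LLB} has H\"older exponent $1-(m_1+m_2)/n$, which is $1/n$ at the smallest sample size it covers. That bound allows noise that depends on the bases, and ours does not.

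\section{The Linearized Problem Without Oversampling}\label{sec:lin}

From now on $\gamma\le(\log n)^{-C_0}$, and no implied constant depends on $C_0$. Since $\gamma\ge1/n$, a large $C_0$ makes $n$ large. It also makes each fixed power of $\gamma$ smaller than the reciprocal of each logarithmic factor that occurs.

Assume $\|x_0\|=\|y_0\|=1$, and put $g=Ax_0$ and $h=By_0$. Let $G$ be the restriction of $A$ to $x_0^\perp$, a space of dimension $N=m_1-1=n-m_2$. The vector $\hat y$ is a function of $g$, $B$ and $\Gamma$, so $G$ is independent of $(g,B,\hat y)$. In this section we condition on $(g,B,\hat y)$. We assume the conclusions of Lemma \ref{lem:basic}, and that $\|\hat y-y_0\|\le1/4$. Then $\varsigma=|\ip{\hat y}{y_0}|^2$ lies in $[1/2,2]$.

\subsection{Coordinates and Norms}
The subspace $T=\{gB\zeta/h:\zeta\in\C^{m_2}\}$ of $\cR$ has codimension $N$. Write
\[
G=G_1+G_0,\qquad G_1=P_TG,\qquad G_0=W\Sigma_0,
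\]
where the last formula is the polar decomposition. The factors $G_1$, $W$ and $\Sigma_0$ are independent, and $W$ is a Haar distributed unitary map from $x_0^\perp$ onto $T^\perp$. The eigenvalues of $\Sigma_0$ are the singular values of a \emph{square} Gaussian matrix, and we assume that they satisfy Lemma \ref{lem:sv}.

Fix a scale $\sigma\in[(\log n)^4/n,\gamma^{1/4}]$, and put
\[
\Sigma=\Sigma_0+\sigma I,\qquad w=(|h|^2+\sigma)^{-1/2},\qquad \kappa=\gamma^{1/8}.
\]
Then $\sqrt\sigma\le\kappa$, $\|w\|_\infty\le\sigma^{-1/2}$ and $\nn w\lesssim1$. Let $L:\cR\to\C^{m_2}$ be the pseudoinverse of $\zeta\mapsto gB\zeta$, so that $\|L\|\le4$. Put $K\xi=L(hG_1\xi)$.

A \emph{perturbation} is a pair $\delta=(\dot x,\dot y)$ with $\ip{\hat y}{\dot y}=0$. Write $\dot x=\alpha x_0+\xi$ with $\xi\perp x_0$, and $\zeta=\dot y+\alpha y_0$. Then $\alpha=\ip{\hat y}\zeta/\ip{\hat y}{y_0}$, and the Jacobian at the true pair is
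\[
J\delta=hA\dot x+gB\dot y=hG\xi+gB\zeta .
\]
We use the coordinates $(\xi,\theta)$ for $\delta$, where $\theta=LJ\delta=\zeta+L(hG\xi)$.

A \emph{multiplier} is a vector $\lambda\in\cR$. Put $\phi=B^\dagger(\bar g\lambda)$. Then $L^\dagger\phi$ is the projection of $\lambda$ onto $\{gB\zeta\}$, and $\bar h(\lambda-L^\dagger\phi)$ lies in $T^\perp$. Hence
\[
\lambda=W\omega/\bar h+L^\dagger\phi
\]
for a unique $\omega\in x_0^\perp$, and $\|\omega\|\lesssim\nn\lambda$. Both $\delta\mapsto(\xi,\theta)$ and $\lambda\mapsto(\omega,\phi)$ are linear bijections onto $x_0^\perp\times\C^{m_2}$. In these coordinates
\begin{equation}\label{eq:pair}
\ip\lambda{J\delta}_n=\ip\omega{\Sigma_0\xi}+\ip\phi\theta .
\end{equation}
For $X=(\delta,\lambda)$, define
\[
\nP\delta=\|\Sigma^{1/2}\xi\|+\|\theta\|,\qquad
\nD\lambda=\|\Sigma^{1/2}\omega\|+\|\phi\|+\sqrt\sigma\nn\lambda,\qquad
\tn X=\nP\delta+\nD\lambda .
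\]
Errors $p\in\cR$ in the signal spectrum and $\eta\in\C^{m_2}$ in the filter are measured by
\[
\nU p=\min_\xi\big(\|\Sigma^{1/2}\xi\|+\nn{p-G_1\xi}\big),\qquad
\nV\eta=\min_\xi\big(\|\Sigma^{1/2}\xi\|+\|\eta-K\xi\|\big).
\]
These last two norms do not depend on $W$, and they decrease when $\sigma$ decreases.

Finally, multiplying the identity $\lambda=w^2(|h|^2+\sigma)\lambda$ by $1/w$ gives
\begin{equation}\label{eq:mu}
\lambda/w=whW\omega+\mu^{\rm r},\qquad \mu^{\rm r}=w|h|^2L^\dagger\phi+\sigma w\lambda,\qquad \nn{\mu^{\rm r}}\lesssim\nD\lambda .
\end{equation}

\begin{lemma}\label{lem:embed}
With high probability, the following hold for all values of the variables.
\begin{enumerate}
\item[(a)] $\nU{A\dot x}+\nV{\dot y}+|\alpha|+\sqrt\sigma\|\dot x\|\lesssim\nP\delta$, and $\|\eta\|\lesssim\sqrt{1+\gamma/\sigma}\,\nV\eta$.
\item[(b)] If $|I|\le\sigma n$, then
\[
\nn{p_I}\lesssim\nU p,\qquad \nn{(W\omega)_I}\lesssim\|\Sigma^{1/2}\omega\|,\qquad \nn{(\lambda/w)_I}\lesssim\nD\lambda .
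\]
If $|I|\le\min\{\sigma,\gamma\}n$, then $\nn{(B\eta)_I}\lesssim\sqrt\gamma\,\nV\eta$.
\item[(c)] $|\ip\lambda{\tilde e}_n|\lesssim\|\tilde e\|_\infty\nD\lambda$, and $|g_j\lambda_j|\,\|b_j\|\lesssim n\nD\lambda$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the bound \eqref{eq:rank} of Appendix \ref{app:conc} throughout.

(a) With ranks $m_2$ and $1$, it gives $\|K\Sigma^{-1/2}\|\lesssim\sqrt{1+\gamma/\sigma}$ and $|\ip{\hat y}{K\xi}|\lesssim\|\Sigma^{1/2}\xi\|$. The first bound is the claim about $\eta$. Next,
\[
\zeta=-K\xi+\theta-L(hG_0\xi),\qquad \nn{G_0\xi}=\|\Sigma_0\xi\|\le2\|\Sigma^{1/2}\xi\|.
\]
So the second bound gives $|\alpha|\lesssim\nP\delta$. The other claims follow from $A\dot x=G_1\xi+G_0\xi+\alpha g$, $\dot y=\zeta-\alpha y_0$ and $\Sigma\succeq\sigma I$.

(b) Apply \eqref{eq:rank} to the map $f\mapsto f_I$, with $Z=G_1$ and $Z=W$, and use \eqref{eq:mu}. For $B\eta$, apply it to $f\mapsto(BL(hf))_I$. This map has rank at most $\sigma n$, and norm $\lesssim\sqrt\gamma$ by Lemma \ref{lem:basic}. The same lemma controls the part $\eta-K\xi$. There are at most $(n+1)^{\sigma n}$ sets $I$, so the failure probability in Lemma \ref{lem:chevet} permits a union bound.

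(c) Let $f\in\cR$ be determined by $g$, $B$ and $\tilde e$. By \eqref{eq:mu} and the rank-one case of \eqref{eq:rank}, w.h.p.
\begin{equation}\label{eq:fixed}
|\ip\lambda f_n|\lesssim\nn{wf}\nD\lambda\lesssim\|f\|_\infty\nD\lambda\qquad\text{for all }\lambda .
\end{equation}
This proves the first claim. For the second, let $f=gBb_j/\|b_j\|$. Then $|\ip\lambda f_n|\le\|\phi\|$ and $f_j=g_j\|b_j\|$, while all other entries of $f$ are $\lesssim1$. Apply \eqref{eq:fixed} to $f$ with its $j$th entry set to zero, and subtract.
\end{proof}

Taking $|I|=1$ in (b) gives
\begin{equation}\label{eq:sup}
\|p\|_\infty\lesssim\sqrt n\,\nU p,\qquad \|B\eta\|_\infty\lesssim\sqrt{\gamma n}\,\nV\eta,\qquad \|\lambda/w\|_\infty\lesssim\sqrt n\,\nD\lambda .
\end{equation}
Part (b) also splits a vector into a bounded part and a small part. Given a level $t$, let $f^\flat$ be obtained by projecting each entry of $f$ onto the disc of radius $t$, and let $f^\sharp=f-f^\flat$. Suppose that $\nn{f_I}\le a$ whenever $|I|\le\epsilon n$, where $\epsilon n\ge1$. Then at most $\epsilon n$ entries exceed $a\sqrt{2/\epsilon}$. At any level $t\ge a\sqrt{2/\epsilon}$ we therefore have $\nn{f^\sharp}\le a$. Applying this to $W\omega$, and using $\nn w\lesssim1$ and $\|w\|_\infty\le\sigma^{-1/2}$, we get
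\begin{equation}\label{eq:wW}
\sqrt\sigma\,\nn{wW\omega}\lesssim\|\Sigma^{1/2}\omega\| .
\end{equation}

\subsection{The Quadratic Term}
The next lemma is the central estimate. The iterates will have norm about $\sigma$, so a bound $\kappa/\sigma$ makes the quadratic term smaller than the linear term by the factor $\kappa$ at every scale.

\begin{lemma}\label{lem:tri}
With high probability, the following holds whenever $\nD\lambda$, $\nU p$ and $\nV\eta$ are at most $1$. With $\mu=\lambda/w$ and $q=B\eta$,
\[
|\ip\lambda{pq}_n|\lesssim\frac\kappa\sigma+\frac1{\sqrt\sigma}\min\big\{\sqrt\gamma\,\|\mu\|_\infty,\ \sqrt\gamma\,\|p\|_\infty,\ \|q\|_\infty\big\}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:embed}(b), we can split $\mu$ and $p$ at a deterministic level $t_1\lesssim\sigma^{-1/2}$, and $q$ at a deterministic level $t_2\lesssim\sqrt{\gamma/\min\{\sigma,\gamma\}}\le\kappa\sigma^{-1/2}$, so that
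\[
\nn{\mu^\sharp}\lesssim1,\qquad \nn{p^\sharp}\lesssim1,\qquad \nn{q^\sharp}\lesssim\sqrt\gamma .
\]
Expand $\ip{w\mu}{pq-p^\flat q^\flat}_n$ into six terms, each with at least one sharp factor.
\begin{itemize}
\item If one factor is sharp, apply Cauchy--Schwarz to it and $w$, and bound the other two by their levels.
\item If two factors are sharp, apply Cauchy--Schwarz to them, and use $\|w\|_\infty\le\sigma^{-1/2}$.
\item If all three are sharp, bound $w$ and any one of the three in the supremum norm, and apply Cauchy--Schwarz to the other two.
\end{itemize}
The first two cases give $\lesssim\kappa/\sigma$. The third gives the term with the minimum.

It remains to bound $\ip{w\mu}{p^\flat q^\flat}_n$. By \eqref{eq:mu}, it equals
\[
\ip{W\omega}{cp^\flat q^\flat}_n+\ip{\mu^{\rm r}}{wp^\flat q^\flat}_n,\qquad c=w^2\bar h .
\]
The second term is $\lesssim t_1t_2\lesssim\kappa/\sigma$. For the first we need cancellation. The set
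\[
\cF=\{cp^\flat(B\eta)^\flat:\nU p\le1,\ \nV\eta\le1\}
\]
does not depend on $W$, so Lemma \ref{lem:chevet} applies to it. Since $|c|\le w$, its radius is $\lesssim t_1t_2\lesssim\kappa/\sigma$.

To bound its width, note that clipping is $1$-Lipschitz. Hence, entrywise,
\[
|p^\flat q^\flat-p'^\flat q'^\flat|^2\le2t_2^2|p-p'|^2+2t_1^2|q-q'|^2 .
\]
The Sudakov--Fernique inequality \cite[Theorem 7.2.11]{Ver} then gives, for a standard Gaussian $\Gamma'\in\C^n$,
\[
\operatorname{width}(\cF)\le Ct_2\,\E\sup_{\nU p\le1}|\ip{\Gamma'}{cp}_n|+Ct_1\,\E\sup_{\nV\eta\le1}|\ip{\Gamma'}{cB\eta}_n| .
\]
Every $p$ in the first supremum has the form $G_1\Sigma^{-1/2}\xi+f$ with $\|\xi\|\le1$ and $\nn f\le1$. By \eqref{eq:sup}, each entry $p_j$ is a linear functional of $(\xi,f)$ of norm $\lesssim\sqrt n$. The supremum is thus bounded by a constant times the norm of a Gaussian vector, whose mean square is $\lesssim n^{-2}\sum_j|c_j|^2n\lesssim1$. In the same way, the second expectation is $\lesssim\sqrt\gamma$. These two bounds use only events that do not involve $W$. So $\operatorname{width}(\cF)\lesssim t_2+t_1\sqrt\gamma\lesssim\kappa/\sqrt\sigma$, and Lemma \ref{lem:chevet} gives
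\[
\sup_{f\in\cF}|\ip{W\omega}f_n|\lesssim\frac\kappa\sigma\,\|\Sigma^{1/2}\omega\|\le\frac\kappa\sigma .\qedhere
\]
\end{proof}

\subsection{The Linear Term}
For a ridge parameter $s>0$, the linear part of the optimality conditions is the form
\[
\cB_s(X,X')=\varsigma s\ip{\dot x'}{\dot x}+\ip{J\delta'}\lambda_n+\ip{\lambda'}{J\delta}_n-s\ip{\lambda'}\lambda_n .
\]
Put $R_s(X)=\sup\{|\cB_s(X,X')|:\tn{X'}\le1\}$.

\begin{lemma}\label{lem:infsup}
With high probability, the following hold for all $X$.
\begin{enumerate}
\item[(a)] $\tn X\lesssim R_\sigma(X)$.
\item[(b)] If $\Sigma_0\succeq\epsilon\sigma I$ and $\min_j|h_j|^2\ge\epsilon\sigma$ for some $\epsilon\in(0,1]$, then $\tn X\lesssim\epsilon^{-5}R_s(X)$ for all $s\in(0,\sigma]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $R=R_s(X)$ and $m^2=s\|\dot x\|^2+s\nn\lambda^2$. Testing with $X'=(\delta,-\lambda)$ and taking real parts gives
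\begin{equation}\label{eq:mono}
m^2\le2R\,\tn X .
\end{equation}
Our second test vector exchanges the coordinates of $\delta$ and $\lambda$. For a vector $\xi^{\rm c}$ to be chosen, let $X'$ have
\[
(\xi',\theta')=(\omega,\phi),\qquad(\omega',\phi')=(\xi-\xi^{\rm c},\theta).
\]
The two terms of $\cB_s$ that contain $s$ are $\lesssim m\tn{X'}$. So \eqref{eq:pair} gives
\begin{equation}\label{eq:Q}
Q:=\|\Sigma_0^{1/2}\xi\|^2+\|\theta\|^2+\|\Sigma_0^{1/2}\omega\|^2+\|\phi\|^2\lesssim(R+m)\tn{X'}+|\ip{\xi^{\rm c}}{\Sigma_0\xi}| .
\end{equation}

(a) Since $\lambda'=W\omega'/\bar h+L^\dagger\theta$, we choose $\xi^{\rm c}$ so that $W\omega'$ vanishes where $h$ is very small. Let $I=\{j:|h_j|^2\le c_0\sigma\}$, with $c_0$ a small absolute constant. By Lemma \ref{lem:basic}, $|I|\le2c_0\sigma n$. Let $\cE$ be the projection onto $T^\perp$ of the space of vectors supported on $I$. Let $\Pi$ be the spectral projection of $\Sigma_0$ for its $\ell=\lceil\sigma n\rceil$ smallest eigenvalues. These eigenvalues are at most $C\sigma$, by Lemma \ref{lem:sv}.

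The operator $W\Pi W^\dagger$ is a uniformly random projection of rank $\ell$ in $T^\perp$, and $\dim\cE\le2c_0\ell$. By the Johnson--Lindenstrauss lemma \cite[Section 5.3]{Ver} and a net argument, w.h.p.\ $\|\Pi W^\dagger f\|^2\ge(\sigma/2)\nn f^2$ for all $f\in\cE$. So $P_\cE W\Pi$ maps onto $\cE$, with a right inverse of norm at most $\sqrt{2/\sigma}$. Also $\nn{P_\cE W\xi}\lesssim\|\Sigma^{1/2}\xi\|$ by \eqref{eq:rank}. We can therefore choose $\xi^{\rm c}$ in the range of $\Pi$ with
\[
P_\cE W(\xi-\xi^{\rm c})=0,\qquad \sqrt\sigma\|\xi^{\rm c}\|\lesssim\|\Sigma^{1/2}\xi\| .
\]
Then $W\omega'$ vanishes on $I$, and $\|\Sigma^{1/2}\omega'\|\lesssim\tn X$. Outside $I$ we have $1/|h_j|\le Cw_j$, so \eqref{eq:wW} gives $\tn{X'}\lesssim\tn X$. Moreover,
\[
|\ip{\xi^{\rm c}}{\Sigma_0\xi}|\le C\sigma\|\xi^{\rm c}\|\|\xi\|\lesssim m\tn X .
\]
With $s=\sigma$ we have $\tn X^2\lesssim Q+m^2$ and $m\lesssim\tn X$. Hence \eqref{eq:Q} gives $\tn X\lesssim R+m$, and \eqref{eq:mono} finishes the proof.

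(b) Take $\xi^{\rm c}=0$. Now $\Sigma\preceq(2/\epsilon)\Sigma_0$ and $1/|h_j|\le\sqrt{2/\epsilon}\,w_j$ for all $j$. By \eqref{eq:wW}, every multiplier satisfies $\nD\lambda\lesssim\epsilon^{-1/2}(\|\Sigma^{1/2}\omega\|+\|\phi\|)$. So $\tn{X'}\lesssim\epsilon^{-1/2}\tn X$ and $\epsilon^2\tn X^2\lesssim Q$. Then \eqref{eq:Q} gives $\tn X\lesssim\epsilon^{-5/2}(R+m)$, and we conclude by \eqref{eq:mono}.
\end{proof}

\section{Proof of the Main Results}\label{sec:proof}

\subsection{Initialization}
Scaling $\tilde z$ scales every $x_k$ and leaves every $y_k$ unchanged, so we may assume $\|x_0\|=\|y_0\|=1$. We may also assume $\nu\le\gamma^{1/4}$, since otherwise Theorem \ref{thm:stable} claims nothing. Multiplying $\hat y$ by a phase does not change $x_ky_k^T$, and $\Gamma$ is invariant under phases. So we may assume $\ip{y_0}{y^{\rm sp}}\ge0$.

The purpose of $\Gamma$ is to hide each single row of $(A,B)$ from $\hat y$, in the following sense.

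\begin{lemma}\label{lem:init}
With high probability, $\|\hat y-y_0\|\lesssim\sqrt\gamma$. Moreover, fix $j$, and let $x\in\C^{m_1}$ and $y\in\C^{m_2}$ be functions of $\hat y$ and of the rows $i\ne j$ of $A$ and $B$. Then w.h.p.
\[
|(Ax)_j|\lesssim\|x\|,\qquad |(By)_j|\lesssim\frac{\|b_j\|}{\sqrt{m_2}}\,\|y\|\lesssim\|y\| .
\]
\end{lemma}

\begin{proof}
We have $\E S=(1+\nn{\tilde e}^2)I+y_0y_0^*$. Truncate to $|\tilde z_i|\le(\log n)^3$ and $\|b_i\|\le\sqrt{m_2}\log n$, which holds w.h.p.\ and changes the mean negligibly. The matrix Bernstein inequality \cite[Theorem 5.4.1]{Ver} then gives $\|S-\E S\|\lesssim\sqrt\gamma$ w.h.p. The Davis--Kahan theorem yields $\|y^{\rm sp}-y_0\|\lesssim\sqrt\gamma$, and $\|\Gamma\|/\sqrt n\lesssim\sqrt\gamma$ as well.

Let $S'$ be $S$ without its $j$th term. Let $y'$ be its unit leading eigenvector, with $\ip{y_0}{y'}\ge0$. Since $\|S-S'\|\lesssim\gamma$, the vector $y'$ is also close to $y_0$, and it is independent of row $j$. By the Davis--Kahan theorem again, w.h.p.
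\[
\|y^{\rm sp}-y'\|\le C\|(S-S')y'\|\lesssim\frac{\|b_j\|\,|b_j^*y'|}n\lesssim\sqrt{\frac\gamma n}.
\]
Here the convention on phases costs only a constant factor, because both vectors are close to $y_0$. In particular $\|y^{\rm sp}-y'\|\le n^{-1/2}$ w.h.p.

Let $\mathbb P'$ be the law under which $\hat y=y'+\Gamma/\sqrt n$. Under $\mathbb P'$, row $j$ is independent of $x$ and $y$. The claimed bounds then hold w.h.p., because the rows are Gaussian and $b_j/\|b_j\|$ is uniform on the sphere. Now condition on $(A,B)$ with $\|y^{\rm sp}-y'\|\le n^{-1/2}$. The likelihood ratio between the two Gaussian laws of $\hat y$ has second moment $\exp(2n\|y^{\rm sp}-y'\|^2)\le9$. By Cauchy--Schwarz, an event of $\mathbb P'$-probability $\pi$ has true probability at most $3\sqrt\pi$, apart from the exceptional $(A,B)$.
\end{proof}

Let $c=\ip{\hat y}{y_0}$. We rescale the iterates by replacing $(x,u)$ with $(x,u)/c$ and $(y,v)$ with $c(y,v)$. This leaves $xy^T$ and the residual in \eqref{eq:step} unchanged. The penalty becomes $\varsigma\sigma_k^2\|x\|^2$, and the constraint becomes $\ip{\hat y}{y-y_0}=0$.

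We write the point of linearization, or \emph{base point}, as
\[
u=g+p^\circ,\qquad v=h+q^\circ,\qquad q^\circ=B\eta^\circ .
\]
For the first step, $\eta^\circ$ is the projection of $y_0$ onto the line of $\hat y$, minus $y_0$. By Lemma \ref{lem:init},
\begin{equation}\label{eq:init1}
\|\eta^\circ\|\lesssim\sqrt\gamma,\qquad\|q^\circ\|_\infty\lesssim\sqrt\gamma .
\end{equation}
In the rescaled variables $u=\tilde z\bar v/(|v|^2+\varsigma\sqrt\gamma)$, so
\[
|p^\circ|=\frac{|\tilde e\bar v-gq^\circ\bar v-\varsigma\sqrt\gamma\,g|}{|v|^2+\varsigma\sqrt\gamma}\lesssim\frac{\gamma^{1/4}}{(|v|^2+\sqrt\gamma)^{1/2}}\lesssim\frac{\gamma^{1/4}}{(|h|^2+\sqrt\gamma)^{1/2}} .
\]
With Lemma \ref{lem:basic}, this gives
\begin{equation}\label{eq:init2}
\|p^\circ\|_\infty\lesssim1,\qquad\nn{p^\circ}\lesssim\gamma^{1/4}=\sigma_1 .
\end{equation}

\subsection{Proof of Theorem \ref{thm:stable}}

\paragraph{Optimality conditions.}
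Consider one step, with ridge parameter $s=\sigma_k$. Write $\delta=(\dot x,\dot y)=(x_k-x_0,y_k-y_0)$, $p=A\dot x$ and $q=B\dot y$. The residual in \eqref{eq:step} is
\begin{equation}\label{eq:res}
r=J\delta+q^\circ p+p^\circ q-p^\circ q^\circ-\tilde e .
\end{equation}
Put $\lambda=r/s$ and $X=(\delta,\lambda)$. For a test vector $X'$, let $p'=A\dot x'$ and $q'=B\dot y'$, and define
\[
\cN(X,X')=\ip{\lambda'}{q^\circ p+p^\circ q}_n+\ip{q^\circ p'+p^\circ q'}\lambda_n .
\]
The normal equations of \eqref{eq:step}, together with the definition of $\lambda$, say that
\begin{equation}\label{eq:kkt}
(\cB_s+\cN)(X,X')=-\varsigma s\,\overline{\alpha'}+\ip{\lambda'}{\tilde e+p^\circ q^\circ}_n\qquad\text{for all }X' .
\end{equation}

For each $j$ we also consider an auxiliary run, marked by $[j]$. It starts from the same $\hat y$ and the same first base point, but omits the $j$th entry of the residual from every problem \eqref{eq:step}. Its iterates are functions of $\hat y$ and of the rows $i\ne j$, so Lemma \ref{lem:init} applies to them. Let $r^{[j]}$ be its full residual \eqref{eq:res}. Let $\lambda^{[j]}$ be $r^{[j]}/s$ with the $j$th entry set to zero. Then
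\begin{equation}\label{eq:kktj}
(\cB_s+\cN^{[j]})(X^{[j]},X')=-\varsigma s\,\overline{\alpha'}+\ip{\lambda'}{\tilde e+p^{\circ[j]}q^{\circ[j]}}_n+\tfrac1n\overline{\lambda'_j}\,r^{[j]}_j .
\end{equation}

\paragraph{The scales above $1/n$.}
Let $M=(\log n)^{C_1}$. The implied constants in this part of the proof do not depend on $C_1$, and we choose $C_1\ge1$ so that $M$ is much larger than all the logarithmic factors. We then choose $C_0$ so that $\kappa M^3\le1$. This also gives $\sigma_1\ge M^4/n$. Let $\sigma_*$ be the smallest $\sigma_k$ with $\sigma_k\ge M^4/n$.

We work on the event that Section \ref{sec:lin} applies at all scales $\sigma_k\ge\sigma_*$, and that Lemma \ref{lem:init} applies to the errors of all auxiliary runs at these scales. This event holds w.h.p.

Call the base points \emph{admissible at scale $\sigma$} if, in the norms of that scale,
\begin{gather}
\nU{p^\circ}+\nV{\eta^\circ}\le M\sigma,\label{eq:H1}\\
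\|p^\circ\|_\infty\le M\sqrt\sigma/\kappa,\qquad\|q^\circ\|_\infty\le M\kappa\sqrt\sigma,\label{eq:H2}\\
\nU{p^\circ-p^{\circ[j]}}+\nV{\eta^\circ-\eta^{\circ[j]}}\le M^3\sqrt{\sigma/n}\quad\text{for all }j .\label{eq:H3}
\end{gather}
The first base point is admissible at scale $\sigma_1=\kappa^2$, by \eqref{eq:init1} and \eqref{eq:init2}. The left side of \eqref{eq:H3} is zero for it.

\begin{lemma}\label{lem:step}
Let $\sigma=\sigma_k\ge\max\{\sigma_*,\nu\}$, and suppose that the base points of step $k$ are admissible at scale $\sigma$. Then $\tn X\lesssim\sigma$, and the base points of step $k+1$ are admissible at scale $\sigma/2$.
\end{lemma}

\begin{proof}
By \eqref{eq:H3}, \eqref{eq:sup} and $\sigma n\ge M^4$, the auxiliary base points satisfy \eqref{eq:H1} and \eqref{eq:H2} with $2M$ in place of $M$. Throughout, test vectors have $\tn{X'}\le1$. We use Lemma \ref{lem:embed}(a) to pass from $\nP\cdot$ to $\nU\cdot$ and $\nV\cdot$.

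\emph{Step 1: the size of $X$.} Apply Lemma \ref{lem:tri}, taking the supremum norm of the factor that comes from the base point. For every $Y$, this gives
\begin{equation}\label{eq:Nsmall}
|\cN(Y,X')|\lesssim\kappa M\tn Y,\qquad|\ip{\lambda'}{p^\circ q^\circ}_n|\lesssim\kappa M^2\sigma\le\sigma .
\end{equation}
The same holds for the auxiliary base points. Since $\kappa M\le M^{-2}$, the bound of Lemma \ref{lem:infsup}(a) remains true with $\cB_\sigma+\cN$ or $\cB_\sigma+\cN^{[j]}$ in place of $\cB_\sigma$. By Lemma \ref{lem:embed}, $|\alpha'|\lesssim1$ and $|\ip{\lambda'}{\tilde e}_n|\lesssim\nu\le\sigma$. So \eqref{eq:kkt} gives $\tn X\lesssim\sigma$.

\emph{Step 2: the omitted row.} Write $a=\tn{X^{[j]}}$. By Lemmas \ref{lem:init} and \ref{lem:embed}(a),
\begin{equation}\label{eq:loo}
|p^{[j]}_j|\lesssim\frac a{\sqrt\sigma},\qquad
|q^{[j]}_j|\lesssim\frac{\|b_j\|}{\sqrt{\gamma n}}\sqrt{1+\frac\gamma\sigma}\;a\lesssim\frac{\kappa a}{\sqrt\sigma}.
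\end{equation}
By \eqref{eq:sup} and Lemma \ref{lem:embed}(c),
\[
|h_j\lambda_j'|\lesssim\sqrt n,\qquad|\lambda'_j|\lesssim\sqrt{n/\sigma},\qquad|g_j\lambda_j'|\,\|b_j\|\lesssim n .
\]
The first of these gives $\frac1n|\lambda'_jh_jp_j^{[j]}|\lesssim a/\sqrt{\sigma n}$. We also have $\frac1n|\lambda'_jg_jq_j^{[j]}|\lesssim a/\sqrt{\sigma n}$. This follows from the second bound and $\|b_j\|\lesssim\sqrt{\gamma n}$ when $\sigma\ge\gamma$, and from the third when $\sigma<\gamma$. By \eqref{eq:H2} and \eqref{eq:loo}, the remaining terms of $r_j^{[j]}$ are $\lesssim Ma+M^2\sigma$. Hence
\[
\tfrac1n|\lambda'_jr^{[j]}_j|\lesssim\frac{Ma+M^2\sigma}{\sqrt{\sigma n}}\le\frac aM+\sigma .
\]
As in Step 1, \eqref{eq:kktj} now gives $a\lesssim\sigma+a/M$. So $a\lesssim\sigma$, and
\begin{equation}\label{eq:row}
\tfrac1n|\lambda'_jr^{[j]}_j|\lesssim M^2\sqrt{\sigma/n}.
\end{equation}

\emph{Step 3: the entries of $X$.} Let $\Delta=\max_j\tn{X-X^{[j]}}$. Compare the $j$th entries of $X$ and $X^{[j]}$, using \eqref{eq:sup}, \eqref{eq:loo} and $\lambda^{[j]}_j=0$. This gives
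\begin{equation}\label{eq:flat}
\|p\|_\infty\lesssim\sqrt\sigma+\sqrt n\,\Delta,\qquad
\|q\|_\infty\lesssim\kappa\sqrt\sigma+\sqrt{\gamma n}\,\Delta,\qquad
\|\lambda/w\|_\infty\lesssim\sqrt n\,\Delta .
\end{equation}

\emph{Step 4: the bound on $\Delta$.} Subtracting \eqref{eq:kktj} from \eqref{eq:kkt},
\[
(\cB_\sigma+\cN^{[j]})(X-X^{[j]},X')=-(\cN-\cN^{[j]})(X,X')+\ip{\lambda'}{p^\circ q^\circ-p^{\circ[j]}q^{\circ[j]}}_n-\tfrac1n\overline{\lambda'_j}\,r_j^{[j]} .
\]
Let $d=M^3\sqrt{\sigma/n}$ be the bound in \eqref{eq:H3}. The first term on the right is a sum of four trilinear terms. Each has one factor from $X$, one from $X'$, and one difference of base points. Apply Lemma \ref{lem:tri} with the supremum norm of the factor from $X$. By Step 1 and \eqref{eq:flat}, these terms are
\[
\lesssim d\big(\kappa+\sqrt{\gamma n/\sigma}\,\Delta\big)=\kappa d+\sqrt\gamma M^3\Delta .
\]
For the second term, write $p^\circ q^\circ-p^{\circ[j]}q^{\circ[j]}=(p^\circ-p^{\circ[j]})q^\circ+p^{\circ[j]}(q^\circ-q^{\circ[j]})$. As in \eqref{eq:Nsmall}, it is $\lesssim\kappa Md$. The third term is bounded in \eqref{eq:row}. Therefore
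\[
\Delta\lesssim\kappa Md+\sqrt\gamma M^3\Delta+M^2\sqrt{\sigma/n}.
\]
Since $\kappa M^3\le1$ and $\sqrt\gamma=\kappa^4$, we conclude that $\Delta\lesssim M^2\sqrt{\sigma/n}$.

The next base point is $(p,\dot y)$. We have shown that $\nU p+\nV{\dot y}\lesssim\sigma$, and that it differs from each auxiliary base point by $\lesssim M^2\sqrt{\sigma/n}$. By \eqref{eq:flat}, $\|p\|_\infty\lesssim M^2\sqrt\sigma$ and $\|q\|_\infty\lesssim\kappa\sqrt\sigma$. Apart from logarithmic factors, each of these bounds is smaller by a factor of at least $M$ than \eqref{eq:H1}--\eqref{eq:H3} require. Halving $\sigma$ only decreases the two norms, so the new base points are admissible at scale $\sigma/2$.
\end{proof}

By induction and Lemma \ref{lem:embed}(a),
\begin{equation}\label{eq:err1}
\|\dot x\|\lesssim\sqrt{\sigma_k},\qquad\|\dot y\|\lesssim\kappa\sqrt{\sigma_k}\qquad\text{whenever }\sigma_k\ge\max\{\sigma_*,\nu\}.
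\end{equation}

\paragraph{The remaining scales.}
Now let $\nu\le s=\sigma_k<\sigma_*$. We keep the norms of the scale $\sigma_*$. As $M$ is now fixed, we let $\lesssim$ absorb it, so that $1\le\sigma_*n\lesssim1$.

For an $N\times N$ standard complex Gaussian matrix, $N$ times the square of the least singular value is a standard exponential variable \cite{Ede}. Each $|h_j|^2$ is also standard exponential. So with probability at least $1-\tau^2-\tau$,
\[
\Sigma_0\succeq\frac\tau nI,\qquad\min_j|h_j|^2\ge\frac\tau n .
\]
Lemma \ref{lem:infsup}(b) then gives $\tn X\lesssim\tau^{-5}R_s(X)$. At this scale no auxiliary runs are needed, since Lemma \ref{lem:tri} and \eqref{eq:sup} give, for all $\lambda$, $p$ and $\eta$,
\[
|\ip\lambda{pB\eta}_n|\lesssim\kappa n\,\nD\lambda\nU p\nV\eta .
\]
Suppose that $\nU{p^\circ}+\nV{\eta^\circ}\le M's$, where $M'=(\log n)^{C_3}\tau^{-5}$. For large $C_3$ this holds at the first of these steps, by Lemma \ref{lem:step}. From \eqref{eq:kkt} and $ns\lesssim1$ we get
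\[
\tn X\lesssim\tau^{-5}\big(s+\kappa M'\tn X+\kappa M'^2s\big),
\]
with implied constants that do not depend on $C_3$. Since $\tau\ge\gamma^{1/100}$, we have $\kappa\tau^{-10}\le\gamma^{1/40}$. For large $C_0$ it follows that $\tn X\lesssim\tau^{-5}s$. If $C_3$ was chosen large enough, the next base point then has norm at most $M's/2$, and the induction continues. By Lemma \ref{lem:embed}(a),
\begin{equation}\label{eq:err2}
\|\dot x\|\lesssim\frac{\tau^{-5}\sigma_k}{\sqrt{\sigma_*}},\qquad\|\dot y\|\lesssim\frac{\kappa\tau^{-5}\sigma_k}{\sqrt{\sigma_*}}\qquad\text{whenever }\nu\le\sigma_k<\sigma_* .
\end{equation}

In both \eqref{eq:err1} and \eqref{eq:err2} we have $\|\dot y\|\le1$, so $\|x_ky_k^T-x_0y_0^T\|_{\rm F}\le2\|\dot x\|+\|\dot y\|$. Because $\sigma_*\ge1/n$, both bounds are $\lesssim\tau^{-5}\min\{\sqrt{\sigma_k},\sqrt n\,\sigma_k\}$. The events that hold w.h.p.\ fail with total probability at most $1/n\le\tau$. Hence the total failure probability is at most $3\tau$. \qed

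\subsection{Proof of the Exact Recovery Results}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Take $\nu=0$ and $\tau=\gamma^{1/100}\ge n^{-1/100}$ in Theorem \ref{thm:stable}. For large $n$ we have $(\log n)^C\tau^{-5}\sqrt n\,\sigma_k\le n2^{-k}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:count}]
1. Fix $A$, $B$ and any randomness of the decoder. Setting the first entry of $y$ to one parametrizes almost all matrices $xy^T$ by $\C^{m_1+m_2-1}$. The law of the parameter is absolutely continuous, and the data are a polynomial function of it. Outside a proper algebraic subset this function has constant rank, which is at most $n<m_1+m_2-1$. In suitable local coordinates it is a projection with fibers of positive dimension. The decoder is correct at no more than one point of each fiber. By Fubini's theorem, it is correct only on a null set.

2. Almost surely all maximal minors of $A$ and $B$ are nonzero. For nonzero $x$ and $y$, the vectors $Ax$ and $By$ then have at most $m_1-1$ and $m_2-1$ zeros, so their product is nonzero. Thus $(x,y)\mapsto(Ax)(By)$ is a linear projection, without base points, of the Segre variety $\mathbb P^{m_1-1}\times\mathbb P^{m_2-1}$ to $\mathbb P^{n-1}$. Both have dimension $n-1$. The map is therefore finite, and its degree is that of the Segre variety, $\binom{n-1}{m_2-1}$ \cite[Lecture 18]{Har}. So for almost every pair, the fiber through it has this many points, and each gives one matrix $xy^T$ that fits the data. By the unitary invariance of $A$ and $B$, the probability of this event is the same for every fixed pair, so it equals one.
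\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mixed}]
The selection rule is diagonal thresholding, as in \cite{JL}. Normalize $\|x_0\|=\|y_0\|=1$. Then $\E S_{ii}=1+|(y_0)_i|^2$. By truncation and Bernstein's inequality, w.h.p.\ $|S_{ii}-\E S_{ii}|\lesssim n^{-1/2}$ for all $i$. For large $C_2$, the selected columns are therefore exactly the support of $y_0$. The hypothesis forces $s_2/n\le n^{-1/2}\le(\log n)^{-C_2}$. So Theorem \ref{thm:exact} applies to the columns on this fixed support, and a union bound finishes the proof.
\end{proof}

\section{Conclusions}\label{sec:concl}
For complex Gaussian subspaces whose dimensions differ by a polylogarithmic factor, the number of samples needed for efficient and stable blind deconvolution equals the number of unknowns. In this range a polynomial-time algorithm needs no more samples than an unrestricted decoder, and fewer than identifiability requires.

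The restriction on the dimensions is essential to our proof. A power of $m_2/n$ is the only small factor in Lemma \ref{lem:tri}, and it has to absorb all logarithmic losses. We do not know whether the result holds when $m_1$ and $m_2$ are comparable. We have also not treated real bases, a deterministic filter subspace, or noise that depends on the bases.

\appendix

\section{Concentration of Measure}\label{app:conc}

\begin{lemma}\label{lem:basic}
Fix $\sigma\in[(\log n)^4/n,1]$ and an absolute constant $c_0>0$. With high probability:
\begin{enumerate}
\item[(i)] $\|g\|_\infty+\|h\|_\infty\lesssim1$, and $\frac1n\sum_j(|h_j|^2+1/n)^{-1}\lesssim1$;
\item[(ii)] at most $2c_0\sigma n$ indices have $|h_j|^2\le c_0\sigma$;
\item[(iii)] $\nn{gB\zeta}\ge\|\zeta\|/4$ for all $\zeta$;
\item[(iv)] $\nn{(B\zeta)_I}\lesssim\sqrt\gamma\,\|\zeta\|$ for all $\zeta$ and all $|I|\le m_2$, and in particular $\|b_j\|\lesssim\sqrt{m_2}$;
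\item[(v)] $|b_i^*b_j|\lesssim\|b_j\|$ for all $i\ne j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part of (i), and (v), are Gaussian tail bounds. The terms of the sum in (i) are independent, at most $n$, and have mean $O(\log n)$, so Bernstein's inequality applies. Part (ii) is a Chernoff bound, since $\mathbb P(|h_j|^2\le t)\le t$.

The singular values of an $a\times b$ standard Gaussian matrix with $a\ge b$ lie within $C(\sqrt b+t)$ of $\sqrt a$, except with probability $2\exp(-t^2)$ \cite[Theorem 4.6.1]{Ver}. For (iii), apply this to the rows of $B$ with $|g_j|\ge1/2$. These are chosen independently of $B$, and w.h.p.\ there are at least $n/2$ of them. For (iv), apply it to each set of $m_2$ rows, with $t=\sqrt{m_2}\log n$.
\end{proof}

For a bounded set $\cF\subset\cR$ and a standard Gaussian $\Gamma'\in\C^n$, put
\[
\operatorname{rad}(\cF)=\sup_{f\in\cF}\nn f,\qquad\operatorname{width}(\cF)=\E\sup_{f\in\cF}|\ip{\Gamma'}f_n| .
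\]

\begin{lemma}\label{lem:chevet}
In the setting of Section \ref{sec:lin}, condition also on $\Sigma_0$. Let $Z$ be $G_1$ or $W$, and let $\cF$ be independent of $Z$. With probability at least $1-\exp(-\sigma n(\log n)^2)$,
\[
\sup_{f\in\cF}\|\Sigma^{-1/2}Z^\dagger f\|\lesssim\operatorname{rad}(\cF)+\frac{\operatorname{width}(\cF)}{\sqrt\sigma}.
\]
In particular, let $Y$ be a linear map from $\cR$ to a Hilbert space, independent of $Z$. With the same probability,
\begin{equation}\label{eq:rank}
\|YZ\Sigma^{-1/2}\|\lesssim\|Y\|\Big(1+\sqrt{\frac{\operatorname{rank}Y}{\sigma n}}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Freeze $\Sigma$ and $\cF$, and let $\Phi(Z)$ be the supremum. It is a convex and homogeneous function of $Z$. Let $G'$ be an independent copy of $G$. Chevet's inequality \cite[Theorem 8.7.1]{Ver} bounds the mean of a Gaussian bilinear form over two sets by a constant times the sum of the products of the radius of one and the width of the other. Together with Gaussian concentration, it gives for $t\ge1$
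\[
\big(\E\,\Phi(G')^t\big)^{1/t}\le C\operatorname{rad}(\cF)\sqrt{\frac{\tr\Sigma^{-1}}n}+\frac C{\sqrt\sigma}\Big(\operatorname{width}(\cF)+\operatorname{rad}(\cF)\sqrt{\frac tn}\Big).
\]
We pass to $Z$ by Jensen's inequality, as in \cite{MP}. Decompose $G'=G_1'+W'\Sigma_0'$. Then $\E[G'\mid G_1']=G_1'$. By unitary invariance, $\E[G'\mid W']=c_NW'$ with $c_N=\E\tr\Sigma'_0/N$. This number is bounded below by an absolute constant, by H\"older's inequality and the second and fourth moments of the singular values. So the same moment bound holds for $\Phi(G_1)$ and $\Phi(W)$. Take $t=\sigma n(\log n)^2$, and use Markov's inequality and $\tr\Sigma^{-1}\lesssim n$.

For \eqref{eq:rank}, let $\cF$ be the image of the unit ball under $Y^\dagger$. Its radius is $\|Y\|$, and its width is at most $\|Y\|\sqrt{\operatorname{rank}Y/n}$.
\end{proof}

\section{A Lemma About Small Singular Values}

Sharper estimates of the following kind go back to Szarek \cite{Sza}. We include a short proof of the version that we need.

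\begin{lemma}\label{lem:sv}
Let $n/2\le N\le n$, and let $s_1\le\dots\le s_N$ be the singular values of an $N\times N$ matrix $H$ with i.i.d.\ $\mathcal{CN}(0,1/n)$ entries. For $\sigma\in[(\log n)^4/n,1/16]$, w.h.p.
\[
s_N\le3,\qquad\sum_i\frac1{s_i+\sigma}\lesssim n,\qquad s_{\lceil\sigma n\rceil}\le C\sigma .
\]
\end{lemma}

\begin{proof}
The bound on $s_N$ is standard. Fix $s\in[\sigma,1]$, and put $m=\frac1n\sum_i(s_i^2+s^2)^{-1}$. Let $c_i$ be the $i$th column of $H$, and let $H_i$ be $H$ without it. The Schur complement formula gives
\[
m=\frac1n\sum_{i=1}^N\frac1{s^2+s^2Q_i},\qquad Q_i=c_i^*(H_iH_i^*+s^2I)^{-1}c_i .
\]
Given $H_i$, the variable $Q_i$ is a sum of independent exponential variables with means at most $1/(ns^2)$. By interlacing, its mean is within $1/(ns^2)$ of $m$. Bernstein's inequality gives, w.h.p.\ and for all $i$,
\[
\frac m2-\rho\le Q_i\le2m+\rho,\qquad\rho=\frac{C(\log n)^2}{ns^2}\le\frac1{2s}.
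\]
Put $t=sm$. The upper bound on $Q_i$ gives $t(2+2t)\ge1/2$, so $t\ge1/5$. If $t\ge2$, the lower bound gives $s^2Q_i\ge st/4$, and hence $t^2\le4$. Thus $1/5\le sm\le2$. We use this for all $s=2^k\sigma\le1$.

Let $\#(s)$ be the number of singular values that are at most $s$. Then $\#(s)\le2ns^2m\le4sn$, and this bound is trivial for $s>1$. Summing over dyadic intervals proves the second claim. For the third, take $s=16\sigma$ and $a=256$. Then
\[
\frac{sn}5\le\sum_i\frac{s^2}{s_i^2+s^2}\le\#(as)+\sum_{k\ge0}\frac{\#(2^{k+1}as)}{4^ka^2}\le\#(as)+\frac{16sn}a .
\]
So $\#(as)\ge sn/8=2\sigma n\ge\lceil\sigma n\rceil$.
\end{proof}

\end{document}
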